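# A short proof of generic hyperbolicity for the parabolic equation on the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joly and Raugel proved that, for generic $f$, all equilibria and periodic orbits of $u_t=u_{xx}+f(x,u,u_x)$ on the circle are hyperbolic. We give a much shorter proof. It needs no induction on the period, no estimates on families of periodic orbits, no nodal Floquet theory and no adjoint equation. Apart from basic functional analysis and smooth dependence on data, it uses only Sturm's zero-number theorem and Sard's lemma for $C^1$ maps $\mathbb R^k\to\mathbb R^k$.

## 1. Introduction

Let $S^1=\mathbb R/2\pi\mathbb Z$, fix $s\in(3/2,2)$, and put $H=H^s(S^1)\subset C^1(S^1)$. Writing $ju=(x,u,u_x)$, we consider in $H$ the equation

$$u_t=u_{xx}+f(ju).\tag{1}$$

Here $f$ belongs to $\mathfrak G=C^2(S^1\times\mathbb R^2)$, which is a Baire space in the Whitney topology. Along an equilibrium or a periodic solution $p$, the linearised equation is

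$$v_t=v_{xx}+a(x,t)v_x+b(x,t)v,\tag{2}$$

with $a=f_{u_x}(jp)$ and $b=f_u(jp)$. Let $U(t,t')$ be its evolution operator.

An equilibrium is *hyperbolic* if $U(1,0)$ has no spectrum on the unit circle. Periodic orbits are always understood to be nonstationary. One of minimal period $T$ is *hyperbolic* if $1$ is an algebraically simple eigenvalue of $M=U(T,0)$ and $M$ has no other spectrum on the unit circle.

**Theorem 1** (Joly–Raugel [8, Theorem 1.2]). *For every $f$ in a countable intersection of open dense subsets of $\mathfrak G$, all equilibria and all periodic orbits of (1) are hyperbolic.*

No growth or dissipativity condition is imposed on $f$.

### Previous work

To my knowledge, the proof in [8] is the only one in the literature. The theorem is an input to the generic Morse–Smale property [9], and its analogue in higher space dimensions is left open in [3]. For periodic orbits, the proof in [8] has four parts.

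1. Eigenvalues $\mu\ne1$ of $M$ on the unit circle are excluded by the nodal Floquet theory of Angenent and Fiedler [1, 2]. The case $\mu=-1$ needs a further continuation argument in the coefficients.
2. Compactness arguments give openness statements and a uniform lower bound for periods. They also keep orbits of bounded period away from the equilibria, which must first be made hyperbolic.
3. Following Peixoto and Mallet-Paret, an induction raises the bound on the period by a factor $3/2$ at each stage, while lowering the bound on the amplitude.
4. At each stage the Sard–Smale theorem is applied to a $C^2$ map of index one. Surjectivity is checked through the adjoint equation.

### What is new

The contribution of this paper is the proof.

- Part 1 is replaced by one application of the intermediate value theorem to a Wronskian (Lemma 3).
- Parts 2 and 3 disappear. We consider each orbit only at its minimal period, and show that a countable union of nowhere dense sets contains all bad nonlinearities. Multiple covers and equilibria never have to be separated from the orbits under study.
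- Part 4 is replaced by the Stone–Weierstrass theorem and an elementary $C^1$ lemma in index zero (Lemma 4), which we prove in full.

No result of [8] is assumed, but two of its ideas are kept: the injectivity in Lemma 2, and the perturbation that shifts the spectrum of an equilibrium. The principle behind Lemma 1 is familiar from [2, 5]. Lemma 4 is a local form of classical parametric transversality [10, 11]. Applying transversality only to simply covered objects is familiar from geometry, for example from [13]. For a class of cyclic feedback ODEs, Cheng and Zhou [4] obtain an analogue of Lemma 3 from a spectral decomposition and a nonvanishing determinant. Our argument needs no spectral decomposition.

Sections 2–5 prove Theorem 1. Section 6 recovers the companion theorem of [8] for nonlinearities independent of $x$.

## 2. Localisation and standard facts

For $n\ge1$, let $K$ be the product of $S^1$ with the closed disc of radius $n$ in $\mathbb R^2$. Let $Y=C^2(K)$, a separable Banach space. Let $\mathcal B_n$ be the set of $f\in Y$ for which (1) has a nonhyperbolic equilibrium or periodic orbit $p$ with $jp$ in the interior of $K$.

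The restriction map $r_n:\mathfrak G\to Y$ is continuous. It is also open. Indeed, higher-order reflection and a cut-off give a bounded linear extension operator $\mathcal E$ from $Y$ to the $C^2$ functions supported in a fixed compact set. Then $g\mapsto f+\mathcal Eg$ is continuous into $\mathfrak G$, and $r_n(f+\mathcal Eg)=r_nf+g$.

Preimages of meagre sets under continuous open maps are meagre, and the conclusion of Theorem 1 fails exactly on $\bigcup_n r_n^{-1}(\mathcal B_n)$. **So it suffices to show that each $\mathcal B_n$ is meagre in $Y$.** We fix $n$, and consider only solutions $u$ of (1) with $ju$ in the interior of $K$.

We use three standard facts.

**(A) Sturm's theorem** (Angenent [1, Theorem C]). Let $a,b\in C^1(S^1\times\mathbb R)$, and let $v\not\equiv0$ be a real classical solution of (2) on $S^1\times\mathbb R$. The number $z(t)$ of zeros of $v(\cdot,t)$ is finite and nonincreasing. If $v(\cdot,t_0)$ has a multiple zero, meaning a point where $v=v_x=0$, then $z(t_1)>z(t_2)$ whenever $t_1<t_0<t_2$.

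**(B) Smooth dependence** (Henry [7, §§3.4, 3.5, 7.1]). Let $S(T,u,f)$ be the value at time $T>0$ of the solution of (1) with initial value $u$. Then $S$ is a $C^1$ map from an open set $\Omega\subset(0,\infty)\times H\times Y$ to $H$. At an equilibrium or periodic solution $p$ with $p(0)=u$,

$$DS\,(\tau,v,g)=\tau\,p_t(T)+U(T,0)v+\int_0^T U(T,t)\,g(jp(t))\,dt.\tag{3}$$

The operator $U(T,0)$ is compact on $H$. For $h\in H$, the map $t\mapsto U(T,t)h$ is continuous from $[0,T]$ to $H$. Moreover $\|U(T,t)\|_{L^2\to H}\le C(T-t)^{-s/2}$.

In particular, $t\mapsto p(t)$ is $C^1$ into $C^1(S^1)$, and $p_t$ solves the linearised equation. Since $p_{xx}=p_t-f(jp)$, the map $jp$ is $C^1$ in $(x,t)$. Hence the coefficients of the linearised equation are $C^1$, as (A) requires.

**(C) Sard's lemma in equal dimensions** [12, Theorem 3-14]. The critical values of a $C^1$ map from an open subset of $\mathbb R^k$ to $\mathbb R^k$ form a null set.

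## 3. Recurrent solutions

In Lemmas 1 and 3, the coefficients $a,b$ of (2) are arbitrary real $C^1$ functions, and solutions are defined for all $t\in\mathbb R$. Call a solution $v$ *recurrent* if there are times $\tau_i\to+\infty$ such that, for every $t$, $v(\cdot,t+\tau_i)\to v(\cdot,t)$ uniformly on $S^1$.

**Lemma 1.** *A real recurrent solution of (2) with a multiple zero vanishes identically.*

*Proof.* Suppose $v\not\equiv0$ has a multiple zero at time $t_0$. By (A), multiple zeros occur at only finitely many times in $[t_0-1,t_0]$. Choose $t_1<t_0$ at which all zeros are simple. Each is a sign change, and so survives small uniform perturbations. Hence $z(t_1+\tau_i)\ge z(t_1)$ for large $i$. This contradicts (A) once $t_1+\tau_i>t_0$. ∎

**Lemma 2.** *If $p$ is a periodic solution of (1) of minimal period $T$, then $jp$ is injective on the torus $S^1\times\mathbb R/T\mathbb Z$.*

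*Proof.* For $0<\sigma<T$, the function $v(x,t)=p(x,t+\sigma)-p(x,t)$ is periodic in $t$ and not identically zero. It solves (2) with the $C^1$ coefficients

$$(a,b)=\int_0^1(f_{u_x},f_u)\big(j(p+\theta v)\big)\,d\theta .$$

By Lemma 1, $v$ and $v_x$ have no common zero. ∎

**Lemma 3.** *Suppose (2) has a real $T$-periodic solution $q\not\equiv0$. Let $\varphi$ be a complex solution with $\varphi(\cdot,t+T)=\mu\varphi(\cdot,t)$ for all $t$, where $|\mu|=1$ and $\mu\ne1$. Then $\varphi\equiv0$.*

*Proof.* The Wronskian $W(t)=(q\varphi_x-q_x\varphi)(0,t)$ satisfies $W(kT)=\mu^kW(0)$. An orbit of a nontrivial rotation about $0$ cannot stay in the open right half-plane or in the open left half-plane. By the intermediate value theorem, $\operatorname{Re}W(t_0)=0$ for some $t_0$.

Thus some nontrivial real linear combination of $q$ and $\operatorname{Re}\varphi$ has a multiple zero at $(0,t_0)$. This combination is recurrent, because $\mu^{k_i}\to1$ for suitable integers $k_i\to\infty$. By Lemma 1 it vanishes, so $\operatorname{Re}\varphi\in\mathbb Rq$.

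The same argument applied to $i\varphi$ gives $\operatorname{Im}\varphi\in\mathbb Rq$. Hence $\varphi$ is $T$-periodic, and $(\mu-1)\varphi=0$. ∎

Apply this to a periodic orbit $p$, with $q=p_t$. An eigenvector of $M$ with eigenvalue $\mu\neq0$ generates a solution satisfying $\varphi(t+T)=\mu\varphi(t)$, and this relation extends it to all $t\in\mathbb R$. Since $M$ is compact, we obtain:

$$p\text{ is hyperbolic as soon as }1\text{ is an algebraically simple eigenvalue of }M.\tag{4}$$

## 4. Degenerate zeros are rare

The next lemma assumes nothing about the zeros of $\Phi$ outside $B$. This is why we shall need no induction on the period.

**Lemma 4.** *Let $X,Y,Z$ be Banach spaces, with $X$ and $Y$ separable. Let $\Phi$ be a $C^1$ map from an open subset of $X\times Y$ to $Z$. Let $B$ be the set of zeros $(w,y)$ of $\Phi$ at which*

1. *$D_w\Phi$ is Fredholm of index zero and not invertible, and*
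2. *$D_y\Phi$ has dense range.*

*Then the projection of $B$ to $Y$ is meagre.*

*Proof.* Every open cover of $B$ has a countable subcover. So it suffices to show that the part of $B$ near a given $(w_0,y_0)\in B$ has nowhere dense projection.

Put $A=D_w\Phi(w_0,y_0)$ and $k=\dim\ker A=\operatorname{codim}\operatorname{ran}A$. Choose a bounded linear map $P:X\to\mathbb R^k$ that is injective on $\ker A$. The dense range of $D_y\Phi(w_0,y_0)$ maps onto the finite-dimensional space $Z/\operatorname{ran}A$. So there is a linear map $G:\mathbb R^k\to Y$ such that the range of $D_y\Phi(w_0,y_0)G$ complements $\operatorname{ran}A$. Consider the system

$$\Phi(w,y+G\lambda)=0,\qquad P(w-w_0)=\xi.\tag{5}$$

By these choices, its linearisation in $(w,\lambda)$ at $w=w_0$, $\lambda=0$, $y=y_0$ is invertible. By the implicit function theorem, for $(\xi,y)$ in an open neighbourhood $O\times V$ of $(0,y_0)$, the system has exactly one solution $(w(\xi,y),\lambda(\xi,y))$ in an open neighbourhood $N$ of $(w_0,0)$. This solution is $C^1$ in $(\xi,y)$. Fix a compact ball $Q\subset O$ centred at $0$, and put

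$$F=\{y\in V:\ \lambda(\xi,y)=0\text{ and }\det D_\xi\lambda(\xi,y)=0\text{ for some }\xi\in Q\}.$$

Since $Q$ is compact, $F$ is closed in $V$.

*If $(w,y)\in B$ is close to $(w_0,y_0)$, then $y\in F$.* Put $\xi=P(w-w_0)$. Uniqueness gives $w(\xi,y)=w$ and $\lambda(\xi,y)=0$. Take $v\ne0$ in $\ker D_w\Phi(w,y)$. The linearisation of (5) is still invertible at this point, and it sends $(v,0)$ to $(0,Pv)$. Therefore $Pv\ne0$ and $D_\xi\lambda(\xi,y)Pv=0$.

*The set $F$ has empty interior.* Fix $y\in V$. For all small $\eta\in\mathbb R^k$ and all $\xi\in Q$, the pair $(w(\xi,y),\lambda(\xi,y)-\eta)$ lies in $N$ and solves (5) with $y+G\eta$ in place of $y$. Hence

$$\lambda(\xi,y+G\eta)=\lambda(\xi,y)-\eta .$$

So $y+G\eta\in F$ only if $\eta$ is a critical value of $\lambda(\cdot,y)$. By (C), there are arbitrarily small $\eta$ that are not. ∎

## 5. Proof of Theorem 1

### Step 1: periodic orbits

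For rational $r$ and $c$, let $\Sigma=\{u\in H:u(r)=c\}$. Every periodic orbit $p$ meets one of these countably many affine hyperplanes, because $p(r,\cdot)$ is nonconstant for some rational $r$. Fix $\Sigma$, and apply Lemma 4 to

$$\Phi(T,u,f)=S(T,u,f)-u\in H,\qquad w=(T,u)\in\mathbb R\times\Sigma,\quad y=f.$$

Let $p$ be a nonhyperbolic periodic solution for $f$, with *minimal* period $T$ and with $p(0)\in\Sigma$. We check that the zero $(T,p(0),f)$ belongs to $B$.

*Condition 1.* Put $q_0=p_t(0)$, so that $q_0\ne0$ and $Mq_0=q_0$. By (3),

$$D_w\Phi\,(\tau,v)=\tau q_0+(M-I)v,\qquad \tau\in\mathbb R,\quad v\in H,\quad v(r)=0.$$

This is a compact perturbation of the isomorphism $(\tau,v)\mapsto\tau\mathbf 1-v$, so it is Fredholm of index zero.

If it were onto, we would have $\operatorname{ran}(M-I)+\mathbb Rq_0=H$. Since

$$\operatorname{codim}\operatorname{ran}(M-I)=\dim\ker(M-I)\ge1,$$

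this forces $\ker(M-I)=\mathbb Rq_0$ and $q_0\notin\operatorname{ran}(M-I)$. The eigenvalue $1$ would be algebraically simple, and $p$ would be hyperbolic by (4). So $D_w\Phi$ is not invertible.

*Condition 2.* By (B), the formula

$$\Lambda\gamma=\int_0^TU(T,t)\gamma(\cdot,t)\,dt$$

defines a bounded operator from $C(S^1\times\mathbb R/T\mathbb Z)$ to $H$, and $D_f\Phi\,g=\Lambda(g(jp))$.

The range of $\Lambda$ is dense. Indeed, given $h\in H$, take $\gamma(x,t)=\rho_\varepsilon(t)h(x)$, where $\rho_\varepsilon$ is a continuous probability density supported in $(T-\varepsilon,T)$. Then $\Lambda\gamma\to h$ as $\varepsilon\to0$.

The functions $g(jp)$, $g\in Y$, form an algebra containing the constants. By Lemma 2 they separate the points of the torus, so by Stone–Weierstrass they are dense in the domain of $\Lambda$. Hence $D_f\Phi$ has dense range.

By Lemma 4 and a countable union over $\Sigma$, the set of $f\in Y$ with a nonhyperbolic periodic orbit is meagre.

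### Step 2: equilibria

Equilibria are the zeros of the $C^1$ map

$$\Psi(e,f)=e''+f(je)\in C(S^1),\qquad e\in C^2(S^1).$$

The derivative $D_e\Psi$ is a compact perturbation of the isomorphism $\partial_x^2-I$, so it is Fredholm of index zero. The range of $D_f\Psi$ is dense, since it contains every $C^2$ function of $x$. By Lemma 4, the zeros at which $D_e\Psi$ is not invertible project to a meagre set.

Near any other zero, the implicit function theorem shows that the zero set is the graph of a continuous map $f\mapsto e_f$ on an open set $V\subset Y$. By separability, countably many such graphs cover all these zeros. So it remains to show that

$$F=\{f\in V:\ e_f\text{ is not hyperbolic}\}$$

is nowhere dense.

The set $F$ is closed in $V$, because $U(1,0)=D_uS(1,e_f,f)$ depends continuously on $f$, and having no spectrum on the unit circle is an open condition. Given $f\in V$, put

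$$f_\alpha(x,u,u_x)=f(x,u,u_x)+\alpha\,(u-e_f(x)).$$

For small real $\alpha$ we have $e_{f_\alpha}=e_f$, while $U(1,0)$ is multiplied by $\exp\alpha$. This compact operator has countable spectrum, so $f_\alpha\in F$ for at most countably many small $\alpha$. Thus $F$ has empty interior.

Steps 1 and 2 show that $\mathcal B_n$ is meagre. This proves Theorem 1. ∎

## 6. Complements

Neither statement in this section is needed for Theorem 1.

### Nonlinearities independent of $x$

**Theorem 2** ([8, Theorem 1.4]). *For $f=f(u,u_x)$ outside a meagre subset of $C^2(\mathbb R^2)$ with the Whitney topology, every equilibrium is constant and hyperbolic. Moreover, every rotating wave $v(x-ct)$, with $v$ nonconstant and $c\ne0$, is hyperbolic.*

*Proof.* Localise as in Section 2, with $Y$ now the space of $C^2$ functions on the disc. Constant equilibria are handled by Step 2 with $e\in\mathbb R$ and $\Psi(e,f)=f(e,0)\in\mathbb R$. The perturbation $u-e_f$ is then independent of $x$.

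Nonconstant equilibria ($c=0$) and rotating waves correspond to nonconstant $2\pi$-periodic solutions of

$$\Theta(v,c,f):=v''+cv'+f(v,v')=0.$$

Fix the minimal period $\ell=2\pi/m$ of $v$; there are countably many choices. Let $v$ vary in $C^2(\mathbb R/\ell\mathbb Z)$, with target $Z=C(\mathbb R/\ell\mathbb Z)$. At a solution of minimal period $\ell$, the map $(v,v')$ is injective on $\mathbb R/\ell\mathbb Z$, by ODE uniqueness. So $D_f\Theta$ has dense range, by Stone–Weierstrass. The operator $L=D_v\Theta$ has index zero, and $Lv'=0$.

Apply Lemma 4 twice.

- Fix $c=0$ and take $v$ as the unknown. Since $L$ is not invertible, nonconstant equilibria occur only for a meagre set of $f$.
- Take $(v,c)$ as the unknown, subject to $v'(0)=0$, which a translation achieves. The index is again zero. So, for $f$ outside a meagre set, every wave satisfies $\operatorname{ran}L+\mathbb Rv'=Z$. As in Step 1, $0$ is then an algebraically simple eigenvalue of $L$ on $\ell$-periodic functions.

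It remains to show that such a rotating wave is hyperbolic. Its minimal period is $T=\ell/|c|$. In the moving frame, its linearised equation on $S^1$ is $\psi_t=L\psi$. Thus $M=R\exp(TL)$, where $R$ is translation by $cT=\pm\ell$. The operator $R$ commutes with $L$, and $R^m=I$.

Let $E$ be the complex generalised eigenspace of $M$ at $1$. It is finite-dimensional and invariant under $R$ and $\exp(tL)$, hence under $L$. On $E$ the operator $\exp(mTL)=M^m$ is unipotent, so the eigenvalues of $L|_E$ are purely imaginary. Lemma 3, applied to $\psi_t=L\psi$ with $q=v'$ and an arbitrary period, shows that they are zero.

Hence $R|_E=M|_E\exp(-TL|_E)$ is unipotent. It has finite order, so it is the identity. Thus $E$ consists of $\ell$-periodic generalised null vectors of $L$, and $E=\mathbb Cv'$. Now (4) applies. ∎

### The good set is itself a $G_\delta$

The set of all $f$ satisfying the conclusion of Theorem 1 is itself a countable intersection of open dense sets, as in [8]. It suffices to check that $\mathcal B_n$ is an $F_\sigma$.

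On $\{(T,u,f)\in\Omega:S(T,u,f)=u\}$, let $\nu$ be the total algebraic multiplicity of the eigenvalues of $D_uS$ on the unit circle. It is upper semicontinuous [6, Chapter IV, §3]. So the points where $\nu\ge2$, together with those where $\nu\ge1$ and $\partial_TS=0$, form a relatively closed subset of $\Omega$. This subset is an $F_\sigma$, and its projection to $Y$ is exactly $\mathcal B_n$.

Its $(T,u)$-components lie in $\mathbb R\times H^2(S^1)$, which is $\sigma$-compact in $\mathbb R\times H$. Projection along a compact factor preserves closed sets, so $\mathcal B_n$ is an $F_\sigma$.

## References

[1] S. Angenent, The zero set of a solution of a parabolic equation, *J. Reine Angew. Math.* 390 (1988), 79–96.

[2] S. Angenent and B. Fiedler, The dynamics of rotating waves in scalar reaction diffusion equations, *Trans. Amer. Math. Soc.* 307 (1988), 545–568.

[3] P. Brunovský, R. Joly and G. Raugel, Generic transversality of heteroclinic and homoclinic orbits for scalar parabolic equations, arXiv:1906.07667.

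[4] X. Cheng and D. Zhou, Structural stability for the bidirectional cyclic negative feedback systems, arXiv:2510.07702.

[5] B. Fiedler and J. Mallet-Paret, A Poincaré–Bendixson theorem for scalar reaction diffusion equations, *Arch. Rational Mech. Anal.* 107 (1989), 325–345.

[6] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.

[7] D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Math. 840, Springer, 1981.

[8] R. Joly and G. Raugel, Generic hyperbolicity of equilibria and periodic orbits of the parabolic equation on the circle, *Trans. Amer. Math. Soc.* 362 (2010), 5189–5211; arXiv:0806.2713.

[9] R. Joly and G. Raugel, Generic Morse–Smale property for the parabolic equation on the circle, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 27 (2010), 1397–1440.

[10] F. Quinn, Transversal approximation on Banach manifolds, in *Global Analysis*, Proc. Sympos. Pure Math. 15, Amer. Math. Soc., 1970, 213–222.

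[11] S. Smale, An infinite dimensional version of Sard's theorem, *Amer. J. Math.* 87 (1965), 861–866.

[12] M. Spivak, *Calculus on Manifolds*, Benjamin, 1965.

[13] B. White, The space of minimal submanifolds for varying Riemannian metrics, *Indiana Univ. Math. J.* 40 (1991), 161–200.
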